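\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\Cox{\hfill$\Box$\medskip}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\o{\omega}
\def\e{\varepsilon}
\def\ath{\operatorname{artanh}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{The exact purity range of the free Potts measure with\\
three or four states on random and general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free Gibbs measure of the ferromagnetic $q$-state Potts model on a tree.
For $q=3,4$ we show that, on a Galton--Watson tree with an arbitrary offspring law, it is
extremal exactly up to and including the Kesten--Stigum bound. This proves a conjecture of
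Formentin and K\"ulske. On an arbitrary locally finite tree we show that it is extremal if
and only if an $L^{q-1}$ capacity vanishes. For three states, exact thresholds were known in
all degrees only for regular and Poisson trees. For four states the known proof is computer
assisted, and the capacity criterion required bounded degrees. For $q\ge5$ we obtain an
explicit sufficient condition, which is not sharp.
The proof can be checked by hand. It rests on the subadditivity of the maximum of the
boundary entropy and the $\chi^2$-information.
\end{abstract}

\section{Introduction}

On a tree, the free Gibbs measure of a ferromagnet can remain extremal below the
temperature at which uniqueness is lost. A constant boundary condition is then felt at the
root, while a boundary condition sampled from the free measure is forgotten. In the language
of information theory, extremality means that the spin at the root cannot be reconstructed
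from a distant generation.

For the Ising model this second transition is well understood. Let $\l$ be the second
eigenvalue of the transition matrix along an edge. On the tree with $d$ children per vertex
the free measure is extremal if and only if $d\l^2\le1$ \cite{BRZ}. On a general tree the
threshold is given by the branching number \cite{EKPS}, and the critical case is decided by a
capacity \cite{PP}. The Kesten--Stigum condition $d\l^2>1$ implies reconstruction for any
number of states \cite{KS}. The difficulty lies in the converse.

\subsection{The Potts model}

Let $T$ be a locally finite tree with root $0$. We write $|v|$ for the depth of $v$, and
$v\to w$ if $w$ is a child of $v$. Fix $q\ge3$ and $0<\b<\infty$. The \emph{free Potts
measure} $\P$ is the limit of the measures on $\{1,\dots,q\}$-valued configurations $\eta$
on the first $N$ generations with weights $\exp(2\b\sum_{v\to w}\delta_{\eta(v),\eta(w)})$.
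Put
\[
\l_k=\frac{e^{2\b}-1}{e^{2\b}+k-1}\quad(k\ge2),\qquad \l=\l_q .
\]
Then $\P$ is the Markov chain on $T$ with a uniform spin at the root and transition matrix
$\l\delta_{il}+(1-\l)/q$.

\subsection{Random trees and flows}

By a random tree we mean a Galton--Watson tree. Its law and expectation are denoted by $\Q$.
The only assumption on the number $d_0$ of children of the root is that $d:=\Q(d_0)<\infty$.

A \emph{flow} on a tree is a function $\theta\ge0$ on the vertices with
$\theta(v)=\sum_{w:v\to w}\theta(w)$ for all $v$. A \emph{ray} is an infinite path leading
away from the root.

\subsection{Sharp criteria for extremality}

Formentin and K\"ulske \cite{FK} proved that $\P$ is extremal for $\Q$-a.e.\ tree if
$d\l\,\bar c(\b,q)<1$, where
\[
\bar c(\b,q)=\sup_p\frac{\sum_i(qp_i-1)\log(1+(e^{2\b}-1)p_i)}{\sum_i(qp_i-1)\log qp_i}
\]
and $p$ runs over probability vectors. They conjectured that for $q\le4$ the condition
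$d\l^2<1$ suffices. We prove the following.

\begin{thm}\label{thm1}
The measure $\P$ is extremal for $\Q$-a.e.\ tree if
\[
d\,\l\,\l_{\min(q,4)}\le1 .
\]
For $q=3,4$ this condition reads $d\l^2\le1$ and is optimal: if $d\l^2>1$, then $\P$ is not
extremal for $\Q$-a.e.\ infinite tree.
\end{thm}

For three and four states one can also decide extremality on each individual tree.

\begin{thm}\label{thm2}
Let $q\in\{3,4\}$ and let $T$ be any locally finite rooted tree. Then $\P$ is not extremal if
and only if there is a flow $\theta$ with $\theta(0)>0$ and
\begin{equation}\label{cap}
\sup_{\text{rays }R}\ \sum_{v\in R}\bigl(\l^{-2|v|}\theta(v)\bigr)^{q-2}<\infty .
\end{equation}
\end{thm}

{\bf Remark:} In the terminology of \cite{PP}, such a flow exists when $T$ has positive
$L^{q-1}$ capacity for the resistances $\l^{-2|v|}$. For $q=3$ this is the criterion of the
Ising model with the same eigenvalue.

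{\bf Remark:} For $q\ge5$ the condition of Theorem \ref{thm1} is
$dq\l^2\le4+(q-4)\l$. It improves the bound $dq\l^2<2+(q-2)\l$ of Mossel and Peres \cite{MP}
for all parameters. We compare it with the entropy bounds at the end of the paper.

\medskip
We now describe what was known. M\'ezard and Montanari \cite{MM} predicted that the
Kesten--Stigum bound is sharp for the ferromagnet with $q\le4$. Sly \cite{Sly} proved this for
$q=3$ on regular trees of large degree, and showed that it is false for $q\ge5$. Mossel, Sly
and Sohn \cite{MSS} treated $q=3,4$ on a class of Galton--Watson trees of large mean degree.

The closest results are in three recent preprints of OpenAI. The first \cite{OA3} finds the
threshold for $q=3$ on all regular and Poisson trees, also for negative $\l$. It analyses the
distributional fixed point for these two offspring laws. The second \cite{OA4} finds the
threshold for the ferromagnet with $q=4$ on the same trees. It shows that the
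$\chi^2$-information is subadditive on an invariant class of posterior laws, by means of
polynomial inequalities verified by computer. Its tree argument does not depend on the
offspring law, so the case $q=4$ of Theorem \ref{thm1} can also be read off from it. The third
\cite{OAc} deduces Theorem \ref{thm2} for $q=4$ and bounded degrees.

The new statements here are therefore both theorems for $q=3$, the bound for $q\ge5$, and
Theorem \ref{thm2} for $q=4$ without a degree bound. In addition, the four-state threshold
receives a proof without a computer.

Our method combines two measures of information. The boundary entropy $J$ of \cite{FK} is
additive at a vertex, but need not contract by $\l^2$ along an edge. The $\chi^2$-information
$\a$ contracts by exactly $\l^2$, but is not subadditive for $q\ge3$ \cite{GP2}. We show that
for $q=3,4$ their maximum has both properties, for all symmetric observations. No invariant
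class is needed. The passage from this inequality to capacities follows \cite{PP} and
\cite{OAc}, as indicated in the proofs.

\section{Proof}

For $|v|<N$ let $Q_v^{N,i}$ be the law of the spins at the descendants of $v$ of depth $N$,
given $\eta(v)=i$. As in \cite{FK} we consider the \emph{boundary entropy}
\[
H_v^N=\sum_\xi Q_v^{N,1}(\xi)\log\frac{Q_v^{N,1}(\xi)}{Q_v^{N,2}(\xi)} .
\]
It is nonincreasing in $N$, by the data processing inequality.

A Gibbs measure is extremal if and only if its tail field is trivial \cite[Theorem 7.7]{Ge}.
Suppose that $H_v^N\to0$ for every $v$. Given the first $n$ generations, generation $N$ has the
law $\bigotimes_{|v|=n}Q_v^{N,\eta(v)}$. By Pinsker's inequality and the symmetry of the
colours, the dependence of this law on the conditioning vanishes in total variation as
$N\to\infty$. By the Markov property the tail field is independent of the first $n$
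generations, for every $n$. Hence $\P$ is extremal. Conversely, if $\P$ is extremal, the
conditional law of $\eta(0)$ given generation $N$ converges to the uniform law, by backward
martingale convergence.

We write $\langle x\rangle$ for the average of the coordinates of a vector $x$. Products and
functions of vectors are taken coordinatewise.

\begin{defn}
A \emph{$k$-state signal} is a finitely supported measure $\rho$ on $(0,\infty)^k$ which is
invariant under permutations of the coordinates and has $\int x_1\,d\rho=1$. We put
\[
\a(\rho)=\frac1{2k}\int\frac{(x_1-x_2)^2}{\langle x\rangle}\,d\rho,\qquad
J(\rho)=\frac1{2k}\int(x_1-x_2)\log\frac{x_1}{x_2}\,d\rho,
\]
and $F=\max(\a,J)$. The \emph{product} $\rho\star\rho'$ is the image of $\rho\otimes\rho'$
under $(x,x')\mapsto xx'$. For $0\le t\le1$, the signal $M_t\rho$ is the image of $\rho$ under
$x\mapsto tx+(1-t)\langle x\rangle\mathbf 1$.
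\end{defn}

An observation with conditional laws $Q^1,\dots,Q^k$ corresponds to
$\rho=\sum_\xi\delta_{(Q^1(\xi),\dots,Q^k(\xi))}$. The product combines conditionally
independent observations, and $M_\l$ is transmission along an edge. The empty product is
$\delta_{\mathbf 1}$.

We only integrate functions which are homogeneous of degree one. So we may replace each atom
$x$ by $x/\langle x\rangle$ and multiply its mass by $\langle x\rangle$. This gives a
probability measure on $\{\langle x\rangle=1\}$, whose expectation we denote by $\E$. With
$u=x-\mathbf 1$ we have
\[
\a=\frac{\E\langle u^2\rangle}{k-1}\le1,\qquad J=\frac{\E\langle u\log(1+u)\rangle}{k-1}.
\]
When two signals occur, they are independent under $\E$, and primes refer to the second.

From now on
\[
k=\min(q,4),\qquad \nu=k-2,\qquad \Lambda=\l_q\l_k .
\]
Let $\pi$ be the projection onto the first $k$ coordinates. It maps $q$-state signals to
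$k$-state signals and commutes with products.

\begin{lem}\label{edge}
\begin{enumerate}
\item[(i)] $J(\rho\star\rho')=J(\rho)+J(\rho')$.
\item[(ii)] $\a(M_t\rho)=t^2\a(\rho)$ and $J(M_t\rho)\le t^2[(1-t)\a(\rho)+tJ(\rho)]$.
\item[(iii)] If $\rho$ is a $q$-state signal and $G$ is $\a$ or $J$, then
$G(\pi M_{\l_q}\rho)\le\frac{\l_q}{\l_k}G(M_{\l_k}\pi\rho)$.
\end{enumerate}
\end{lem}

{\bf Proof:} By symmetry $kJ=\int x_1\log(x_1/x_2)\,d\rho$, which gives (i). The map $M_t$
replaces $u$ by $tu$. The function
\[
t\mapsto\frac{u\log(1+tu)}t=\int_0^1\frac{u^2\,ds}{1+stu}
\]
is convex on $[0,1]$, and (ii) follows.

For (iii) note that $M_{\l_n}$ acts on $n$-vectors by
$x\mapsto\l_n\bigl(x+(e^{2\b}-1)^{-1}(\sum_{i\le n}x_i)\mathbf 1\bigr)$. The integrands of
$\a$ and $J$ are homogeneous, and do not increase when a positive multiple of $\mathbf 1$ is
added to $x$. It remains to use $\sum_{i\le q}x_i\ge\sum_{i\le k}x_i$.\Cox

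\subsection{A concave recursion for subtrees}

The main inequality is the following. It is proved in Sections \ref{sec:prod}--\ref{sec:four}.

\begin{prop}\label{sub}
There is $c>0$ with the following property. Let $\rho_1,\dots,\rho_n$ be $k$-state signals,
$k\in\{3,4\}$, and put $a_i=F(\rho_i)$ and $S=\sum_i a_i$. Then
\[
F(\rho_1\star\dots\star\rho_n)\le S .
\]
If $S\le2$, then moreover
$\a(\rho_1\star\dots\star\rho_n)\le S-c\,(S^{\nu+1}-\max_ia_i^{\nu+1})$.
\end{prop}

Fix $N$. For $1\le|v|\le N$ let $\rho_v$ be the signal about the spin at the \emph{parent} of
$v$ which is carried by the spins of depth $N$ in the subtree of $v$. It is $M_\l$ applied to
the product of the $\rho_w$, $v\to w$, if $|v|<N$. If $|v|=N$, it is $M_\l$ applied to the
perfect observation. Put $a_v=F(\pi\rho_v)$. Ratios of coordinates under $\rho_v$ are at most
$e^{2\b}$, so $a_v\le K:=\max(1,\b)$.

\begin{prop}\label{rec}
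There are $\kappa,\gamma>0$, depending only on $\b$ and $q$, such that
$z_v=a_v+\kappa a_v^{\nu+1}$ and $Z_v=\sum_{w:v\to w}z_w$ satisfy $z_v\le2K$, $H_0^N\le kZ_0$,
and, for $1\le|v|<N$,
\[
z_v\le\Lambda\,\varphi(Z_v),\qquad\text{where }\ \varphi(Z)=\frac Z{(1+\gamma Z^\nu)^{1/\nu}} .
\]
\end{prop}

{\bf Proof:} The correction $\kappa a_v^{\nu+1}$ produces a gain also at vertices with a
single child. It is used for $\nu=2$ in \cite{OAc}. Choose $\kappa\le(1-\l_k)c$ so small that
\[
\vartheta:=(1+\kappa K^\nu)(1+\l_k)/2<1 .
\]
Then $a_v\le z_v\le2a_v\le2K$. Additivity gives $H_0^N=k\sum_{|w|=1}J(\pi\rho_w)\le kZ_0$.

Let $S=\sum_{w:v\to w}a_w$, and let $\hat\a$ be the value of $\a$ on the product of the
$\pi\rho_w$. Proposition \ref{sub} gives $\hat\a\le S$. Lemma \ref{edge} then gives
\[
a_v\le\Lambda\,[\,S-(1-\l_k)(S-\hat\a)\,]\le\Lambda S .
\]
If $S\le2$, we obtain $a_v\le\Lambda(Z_v-\kappa S^{\nu+1})$ from Proposition \ref{sub}. Since
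$Z_v\le2S$, it follows that
\[
z_v\le\Lambda\bigl[Z_v-\kappa(1-\Lambda^\nu)S^{\nu+1}\bigr]
\le\Lambda\bigl[Z_v-\tfrac18\kappa(1-\Lambda)Z_v^{\nu+1}\bigr].
\]
If $S>2$, then $\hat\a\le1\le S/2$, and so $z_v\le\min(\Lambda\vartheta Z_v,2K)$.

The function $\varphi$ is increasing and $\varphi(Z)\ge Z-\gamma Z^{\nu+1}$. Hence for small
$\gamma$ both bounds are at most $\Lambda\varphi(Z_v)$.\Cox

{\bf Proof of Theorem \ref{thm1}:} Assume $d\Lambda\le1$, and let $y_N$ be the
$\Q$-expectation of $Z_0$ for depth $N$. The function $\varphi$ is concave, and the subtrees of
the root are independent of $d_0$. Therefore
\[
y_N\le d\Lambda\,\varphi(y_{N-1})\le\varphi(y_{N-1}).
\]
This gives $y_N\le(\gamma(N-1))^{-1/\nu}$. As $H_0^N$ is monotone, it tends to $0$ for
$\Q$-a.e.\ tree. The same holds at every vertex, so $\P$ is extremal.

Now let $q\le4$ and $\l^{-2}<b<d$. By Lyons \cite{Ly}, the branching number of the tree is
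a.s.\ $d$ on survival. Thus there is a nonzero flow with $\theta(v)\le b^{-|v|}$. It satisfies
\eqref{cap}, and Theorem \ref{thm2} shows that $\P$ is not extremal.\Cox

{\bf Proof of Theorem \ref{thm2}, necessity of the flow:} Here $k=q$ and $\Lambda=\l^2$. If
$\P$ is not extremal, then $\inf_NH_v^N>0$ for some $v$. A flow in the subtree of $v$ extends
along the path to the root, so we may assume $v=0$.

We turn the recursion into a flow as in \cite{PP,OAc}. Fix $N$. Put $\theta(0)=Z_0$ and
$\theta(w)=\theta(v)z_w/Z_v$ for $v\to w$, with $\theta=0$ below any vertex where $\theta=0$.
For $|v|<N$ with $\theta(v)>0$ we have $Z_v>0$, and we set $g_v=\Lambda^{-|v|}\theta(v)/Z_v$.
Then $g_0=1$, and for such vertices $v\to w$,
\[
g_w=g_v\,\frac{z_w}{\Lambda Z_w}\le g_v\,(1+\gamma Z_w^\nu)^{-1/\nu}.
\]
Equivalently, $\gamma(\Lambda^{-|w|}\theta(w))^\nu\le g_v^\nu-g_w^\nu$. So the sum in
\eqref{cap} over the depths $1,\dots,N-1$ is at most $1/\gamma$ along every path. Also
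$\inf_NH_0^N/k\le\theta(0)\le2Kd_0$. A pointwise subsequential limit as $N\to\infty$ is the
required flow.\Cox

The sufficiency of the flow is proved in Section \ref{sec:conv}.

\subsection{Controlling the product of two signals}\label{sec:prod}

We compare two quantities. The first, $\o$, bounds the additional information created by
combining two observations. The second, $\mu$, measures the information lost through
saturation.

\begin{lem}\label{key}
Let $k\in\{3,4\}$ and $\e_0=1/360$. To every $k$-state signal one can assign numbers
$\o\ge0$ and $\mu\ge\a/5$ such that
\begin{enumerate}
\item[(a)] $\a(\rho\star\rho')\le\a+\a'+2\o\o'-2\mu\mu'$,
\item[(b)] $\o\le\mu-\e_0\a^\nu+2(J-\a)$,
\item[(c)] $\o\le\frac14+J-\a$,
\item[(d)] $\o\le\min(\frac12,8\a)$.
\end{enumerate}
\end{lem}

{\bf Proof of Proposition \ref{sub}:} We begin with two signals. Put
\[
\delta=\min\bigl(\o/2,(J-\a)_+\bigr),\qquad\o_0=\o-2\delta,\qquad b=\a+\delta .
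\]
By (d) we have $b\le\min(F,5\a)$. We claim that
\[
0\le\o_0\le\mu-\e_0\a^\nu,\qquad\o+\o_0\le\tfrac12 .
\]
If $\delta=\o/2$, this follows from $\mu\ge\a/5$ and (d). Otherwise it follows from (b) and
(c). Consequently
\begin{align*}
2\o\o'-2\o_0\o_0'&=2\delta(\o'+\o_0')+2\delta'(\o+\o_0)\le\delta+\delta',\\
2\mu\mu'-2\o_0\o_0'&\ge(\mu-\o_0)\mu'+\mu(\mu'-\o_0')\ge\tfrac{\e_0}5(\a^\nu\a'+\a\a'^\nu).
\end{align*}
With $c_0=\e_0/625$, part (a) now gives
\begin{equation}\label{two}
\a(\rho\star\rho')\le b+b'-c_0(b^\nu b'+bb'^\nu).
\end{equation}
Since $J$ is additive, $F$ is subadditive. This proves the first assertion.

Now let $S\le2$ and $a_*=\max_ia_i$. Divide the signals into two groups whose $a_i$ have sums
$a\ge S/3$ and $a'\ge(S-a_*)/3$. If $a_*\ge S/3$, take a single signal as the first group.
Otherwise add signals to it until the sum first reaches $S/3$. The products of the two groups
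have $F\le a$ and $F\le a'$. The right side of \eqref{two} is increasing in both variables on
$[0,2]^2$. So the full product has
\[
\a\le S-c_0a^\nu a'\le S-\tfrac{c_0}{27}S^\nu(S-a_*)
\le S-\tfrac{c_0}{81}(S^{\nu+1}-a_*^{\nu+1}).
\]
\Cox

\subsection{Proof of Lemma \ref{key} for three states}

Write $x_l=1+2\Re(\zeta e^{2\pi il/3})$ with $\zeta\in\mathbb C$. The law of $\zeta$ is
invariant under conjugation and under multiplication by cube roots of unity. Put
$A=|\zeta|^2\le1$ and $B=\Re\zeta^3$. Then
\[
\langle u^2\rangle=2A,\quad\langle u^3\rangle=2B,\quad\langle u^4\rangle=6A^2,\quad
\langle u^5\rangle=10AB .
\]
Moreover $|B|\le A^{3/2}$, and $x_1x_2x_3=1-3A+2B\ge0$. We have $\a=\E A$, and we define
\[
\o=\E(A-B),\qquad g=\E\frac{A(1-A)}{1+A},\qquad\mu=\tfrac{11}{50}(\a+4g).
\]
Clearly $\mu\ge\a/5$. Part (d) follows from $0\le A-B\le\min(2A,(1-A)/2)$.

\medskip{\bf Part (a).} We have $\langle xx'\rangle=1+\chi$ with
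$\chi=2\Re(\zeta\bar\zeta')$. Since $1-A=\frac13\sum_{i<l}x_ix_l$, we get
$1-\a(\rho\star\rho')=\E[W/(1+\chi)]$, where
\[
W=\tfrac13\sum_{i<l}x_ix_lx_i'x_l'
=(1-A)(1-A')+2\Re\bigl[(\zeta-\bar\zeta^2)(\bar\zeta'-\zeta'^2)\bigr]\ge0 .
\]
From $1+\chi\le(1+A)(1+A')$ we obtain
\[
\frac1{1+\chi}=1-\chi+\frac{\chi^2}{1+\chi}\ge1-\chi+\frac{\chi^2}{(1+A)(1+A')} .
\]
The averages of $W$, $W\chi$ and $W\chi^2$ over the six symmetries of $\zeta$ are, in this
order,
\[
(1-A)(1-A'),\qquad2(A-B)(A'-B'),
\]
\[
2A(1-A)A'(1-A')+2(B-A^2)(B'-A'^2).
\]
With $h=\E[(B-A^2)/(1+A)]$ it follows that
\[
\a(\rho\star\rho')\le\a+\a'+2\o\o'-(\a\a'+2gg'+2hh').
\]
Since $-A-A^2\le B-A^2\le A/4$, we have $-\a\le h\le\a/4$, and so $hh'\ge-\a\a'/4$. Finally,
as $g\le\a$,
\[
\tfrac12\a\a'+2gg'=\tfrac1{10}(\a+4g)(\a'+4g')+\tfrac25(\a-g)(\a'-g')\ge2\mu\mu'.
\]

{\bf Part (b).} The identity
$u\log(1+u)=u^2-u^3/2+\int_0^1s^2u^4(1+su)^{-1}ds$ gives
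\[
J=\E\Bigl[A-\frac B2+R\Bigr],\qquad
R=\frac12\int_0^1s^2\Bigl\langle\frac{u^4}{1+su}\Bigr\rangle ds .
\]
The Cauchy--Schwarz inequality and $\langle1+su\rangle=1$ give $R\ge\frac23A^2$. Hence
\[
\o-2(J-\a)\le\E\bigl[A-\tfrac43A^2\bigr]\le\tfrac{21}{100}(\a+4g)\le\mu-\tfrac1{100}\a .
\]
The middle step is the inequality $(1-\frac43A)(1+A)\le\frac{21}{100}(5-3A)$. It holds because
$\frac1{20}-\frac{89}{300}A+\frac43A^2$ has negative discriminant.

\medskip{\bf Part (c).} We must show that $\E[A-B/2-R]\le\frac14$. Recall that
$B\ge(3A-1)/2$. For $A\ge\frac25$ we use $R\ge\frac23A^2$ and get
\[
A-\tfrac12B-R\le\tfrac14+\tfrac14A-\tfrac23A^2\le\tfrac14 .
\]
The bound $(1+su)^{-1}\ge1-su$ shows that also $R\ge A^2-\frac54AB$. For $A\le\frac25$ this
gives
\[
A-\tfrac12B-R\le A-A^2-B\bigl(\tfrac12-\tfrac54A\bigr)
\le\tfrac14-\tfrac38A+\tfrac78A^2\le\tfrac14 .
\]
\Cox

\subsection{Proof of Lemma \ref{key} for four states}\label{sec:four}

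We group the colours into two pairs and write
\[
x_{1,2}=(1+m)(1\pm r),\qquad x_{3,4}=(1-m)(1\pm\bar r),
\]
with $m,r,\bar r\in(-1,1)$. Put $y=r^2$, $\bar y=\bar r^2$ and $\sigma=\sqrt{1-m^2}$. The law
of $(m,r,\bar r)$ is invariant under changing the sign of $r$ or of $\bar r$, and under
$(m,r,\bar r)\mapsto(-m,\bar r,r)$. The three ways of pairing the colours give the coordinates
\[
m_1=m,\qquad m_{2,3}=\tfrac12\bigl((1+m)r\pm(1-m)\bar r\bigr).
\]
The squares $X_i=m_i^2$ are exchangeable and sum to $\langle u^2\rangle$. Thus
\begin{equation}\label{alpha}
\a=\E m^2=\tfrac12\E(1+m)^2y .
\end{equation}
We define
\[
f(y)=y+\tfrac14y^3,\qquad\o=\tfrac12\E\,\sigma f(y),\qquad
\mu=\E\bigl(m^2-\tfrac12m^4\bigr)\ge\tfrac12\a .
\]

{\bf Part (a).} Let $\Psi(U,V)=(U-V)^2/(2(U+V))$. By the first formula in \eqref{alpha} and
homogeneity,
\[
\a(\rho\star\rho')=\E\,\Psi\bigl(U(1+rr'),\,V(1+\bar r\bar r')\bigr),
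\]
where $U=(1+m)(1+m')$ and $V=(1-m)(1-m')$. We treat $rr'$ and $\bar r\bar r'$ as symmetric
noise. For any $U,V>0$ and $|t|<1$, with $p=U/(U+V)$, a direct computation gives
\begin{equation}\label{noise}
\frac12\sum_\pm\Psi(U(1\pm t),V)-\Psi(U,V)
=\frac{\sqrt{UV}}4\,t^2\,\frac{(4p(1-p))^{3/2}}{1-p^2t^2}.
\end{equation}
The reciprocal of the last fraction is affine in $t^2$. At $t=0$ it is at least $1$. At $t=1$
it is
\[
\frac{1+p}{8p^{3/2}(1-p)^{1/2}}\ge\frac1{4p\sqrt{1-p}}\ge\frac{\sqrt{27}}8\ge\frac{16}{25}.
\]
It therefore dominates $(1+t^2/4)^{-2}$, which is convex in $t^2$. For $t=rr'$ the
Cauchy--Schwarz inequality gives $t^2(1+t^2/4)^2\le f(y)f(y')$. So \eqref{noise} is at most
$\frac14\sqrt{UV}f(y)f(y')$.

Apply this first to the sign of $r$, with $V(1+\bar r\bar r')$ in place of $V$. Then average
over the sign of $\bar r$, using $\frac12\sum_\pm\sqrt{1\pm t}\le1$ in the error term and the
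same estimate in the main term. As $\sqrt{UV}=\sigma\sigma'$, we get
\begin{align*}
\a(\rho\star\rho')&\le\E\Psi(U,V)
+\tfrac14\E\,\sigma\sigma'\bigl(f(y)f(y')+f(\bar y)f(\bar y')\bigr)\\
&=\E\Psi(U,V)+2\o\o'.
\end{align*}
Now $\Psi(U,V)=(m+m')^2/(1+mm')$. With $X=m^2$, its average over the sign of $m$ is
\[
X+X'-XX'\Bigl(1+\frac{(1-X)(1-X')}{1-XX'}\Bigr).
\]
The bracket is at least $1+(1-X)(1-X')\ge2(1-X/2)(1-X'/2)$. This proves (a).

\medskip
For (b) and (c) we compute the entropy from two colours in different pairs, as
$4J=\E(x_1-x_3)\log x_1$. Averaging over the signs of $r$ and $\bar r$ gives
\begin{equation}\label{cross}
4J=\E\Bigl[2m\ath m+\tfrac12\bigl((1+m)I(y)+(1-m)L(y)\bigr)\Bigr],
\end{equation}
where
\[
I(y)=\sum_\pm(1\pm r)\log(1\pm r)=\sum_{n\ge1}\frac{y^n}{n(2n-1)},\qquad
L(y)=-\log(1-y).
\]

{\bf Part (b).} Let $\psi(y)=y^2/(3(1+y))$. This function is convex and increasing, with
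$\psi(0)=0$. From $I\ge y+y^2/6$ we get $I-2\psi\ge y(1+\frac y2+\frac{y^2}6)/(1+y)$. Moreover
\begin{align*}
&\bigl(1+\tfrac y2+\tfrac{y^2}6\bigr)\bigl(1+\tfrac y2+\tfrac{y^2}3+\tfrac{y^3}4\bigr)
-(1+y)\bigl(1+\tfrac{y^2}4\bigr)^2\\
&\hspace{4cm}=\tfrac14y^2+\tfrac{17}{144}y^4-\tfrac1{48}y^5\ge0 .
\end{align*}
Hence $(I-2\psi)L\ge f^2$. By the inequality of the arithmetic and geometric means,
\[
\tfrac12\bigl((1+m)I+(1-m)L\bigr)\ge\sigma f+(1+m)\psi .
\]
Put $Y=\frac12((1+m)y+(1-m)\bar y)$. Symmetry and Jensen's inequality give
$\E(1+m)\psi(y)\ge\E\psi(Y)$. Next, with $X=m^2$,
\[
2m\ath m+\psi(X)\ge2X+\tfrac23X^2+\tfrac25X^3+\tfrac13(X^2-X^3)=2X+X^2+\tfrac1{15}X^3 .
\]
We insert these bounds into \eqref{cross} and use the exchangeability of the $X_i$. The result
is
\begin{equation}\label{rem}
4J\ge2\o+4\a-2\mu+\E\Delta,\qquad\Delta=\tfrac1{15}X_2^3+\psi(Y)-\psi(X_3).
\end{equation}
By Jensen's inequality $Y\ge X_3$, so $\Delta\ge X_2^3/15\ge0$. Also
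\[
Y=\frac{(m_2+m_3)^2}{2(1+m)}+\frac{(m_2-m_3)^2}{2(1-m)}\ge\frac{X_2+X_3}{1+|m|}.
\]
Suppose that $X_2=\max_iX_i$. If $X_2\ge\frac14$, then $\Delta\ge X_2^2/60$. If
$X_2\le\frac14$, then $|m|\le\frac12$ and $Y-X_3\ge X_2/3$. By convexity we then have
$\Delta\ge\psi(X_2/3)\ge X_2^2/30$. Therefore
\[
\E\Delta\ge\tfrac1{180}\E\max_iX_i^2\ge\tfrac1{180}\a^2,
\]
and \eqref{rem} gives (b).

\medskip{\bf Part (c).} We need three bounds on $[0,1)$:
\begin{equation}\label{three}
I\ge f,\qquad L-f\ge\tfrac12f^2,\qquad L-f\ge3f-\tfrac94 .
\end{equation}
The first follows from $I-f\ge y^2(\frac16-\frac{11}{60}y+\frac1{28}y^2)$, where the bracket is
decreasing and positive at $y=1$. The second holds coefficient by coefficient. The third says
that $L\ge4y+y^3-\frac94$. For $y\le\frac35$ it follows from $L\ge y$. For $y\ge\frac35$ use
the tangent line $L\ge\log6+6y-5$, together with $2y-y^3\ge0.98>\frac{11}4-\log6$.

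Put $t=\sigma-\frac12$. By \eqref{cross} and $I\ge f$,
\[
2(\o+\a-J)\le\E\bigl[\Gamma+2m^2-m\ath m\bigr],\qquad\Gamma=tf-\tfrac14(1-m)(L-f).
\]
The inequality $4\sigma+3m\le5$ means that $\frac14(1-m)\ge\frac13t$. So the third bound in
\eqref{three} gives $\Gamma\le\frac34t_+$. For $m\le0$ we use instead the second bound, which
gives $\Gamma\le2t_+^2/(1+|m|)$. The law of $m$ is symmetric. It therefore suffices to prove,
for $0\le m<1$, that
\begin{equation}\label{final}
\tfrac34t_++\frac{2t_+^2}{1+m}\le1-4m^2+2m\ath m .
\end{equation}
Comparing power series shows that $s(2+\cosh s)\ge3\sinh s$ for $s\ge0$. With $m=\tanh s$ this
reads $\ath m\ge3m/(1+2\sigma)$. Since $m^2=\frac34-t-t^2$ and $t\le\frac12$, the right side of
\eqref{final} is at least
\[
\tfrac14-\tfrac54t+4t^2+\frac{9t^2}{4(1+t)}\ \ge\ \tfrac14-\tfrac54t+\tfrac{11}2t^2 .
\]
This settles the case $t\le0$. For $t>0$ it remains to check that
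\[
\tfrac14-2t+\Bigl(\frac{11}2-\frac2{1+m}\Bigr)t^2\ge0 .
\]
If $m\ge\frac13$, the left side is at least $(\frac12-2t)^2$. If $m\le\frac13$, then
$t>\frac25$, and the left side is at least $\frac14-2t+\frac72t^2>0$.

\medskip{\bf Part (d).} We have $\o\le\frac58\E\sigma y$. By \eqref{alpha},
\[
2\E\sigma y=\E\Bigl[\sigma(y+\bar y)-\tfrac14\bigl((1+m)^2y+(1-m)^2\bar y\bigr)+m^2\Bigr].
\]
The integrand is affine in $(y,\bar y)\in[0,1]^2$. At $(1,1)$ it equals
$2\sigma-\frac12+\frac12m^2\le\frac32$. At the other corners it is at most
$\sigma+m^2\le\frac54$. Hence $\o\le\frac{15}{32}$.

Distinguishing $m\ge-\frac12$ from $m<-\frac12$ shows that $y\le4(1+m)^2y+4m^2$. Thus
$\E\sigma y\le12\a$ and $\o\le8\a$.\Cox

\subsection{Reconstruction from a flow}\label{sec:conv}

It remains to show that a flow with \eqref{cap} excludes extremality for $q=3,4$. For $q=4$ the
argument is that of \cite{OAc}. We give it in a form which covers $q=3$ and in which no
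constant depends on the degrees. Below, $C$ depends only on $\l$ and may change from line to
line. Put $\tau(\rho)=\frac16\E\langle u^3\rangle$, so that $\tau(M_t\rho)=t^3\tau(\rho)$.

\begin{lem}\label{low}
Let $\rho,\rho'$ be $q$-state signals, with $\rho'$ in the range of $M_\l$. If $G$ is $\a$ or
$\tau$, then
\[
|G(\rho\star\rho')-G(\rho)-G(\rho')|\le C\a\a' .
\]
For $q=4$ we have in addition $|\tau|\le\a$ and
$\a(\rho\star\rho')\ge\a+\a'-5(|\tau|\a'+\a|\tau'|)$.
\end{lem}

{\bf Proof:} Write $G(\rho\star\rho')=\E\,\Phi(u,u')$, with $\Phi$ averaged over the
permutations of $u'$. The function $\Phi$ is smooth on the relevant compact convex set, because
$\langle xx'\rangle\ge1-\l$ there. It is invariant under permutations of $u$ and of $u'$
separately. So its $u$-gradient vanishes at $u=0$, and its $u'$-gradient vanishes at $u'=0$.
Also $\Phi(0,0)=0$. Taylor's formula in each variable gives
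\[
|\Phi(u,u')-\Phi(u,0)-\Phi(0,u')|\le C\langle u^2\rangle\langle u'^2\rangle,
\]
which proves the first claim.

For $q=4$ let $\mathbf m=(m_1,m_2,m_3)$. Then $\tau=\E m_1m_2m_3$, and $|\tau|\le\a$ by the
inequality of the means. Put $\chi=\mathbf m\cdot\mathbf m'$, and let $\mathbf R$ have the
coordinates $R_1=m_2m_3'+m_3m_2'$ and cyclically. Then
\begin{align*}
3\a(\rho\star\rho')&=\E\frac{|\mathbf m+\mathbf m'+\mathbf R|^2}{1+\chi}
\ge\E\,|\mathbf m+\mathbf m'+\mathbf R|^2(1-\chi)\\
&=3\a+3\a'-12(\tau\a'+\a\tau')-6\tau\tau'.
\end{align*}
Here we used $\E m_i=0$ and $\E m_im_l=\a\delta_{il}$, and that $m_1m_2m_3$ is the only cubic
monomial which can have nonzero mean. The last claim follows.\Cox

{\bf Proof of Theorem \ref{thm2}, sufficiency of the flow:} Discard the vertices with
$\theta(v)=0$ and put $s_v=\l^{-2|v|}\theta(v)$. Then $s_v=\l^2\sum_{w:v\to w}s_w$. Rescale
$\theta$ so that $\sum s_v^\nu\le\e^\nu$ along every ray, where $\e\le\frac14$ is chosen below.
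Every remaining vertex lies on a ray, so $s_v\le\e$.

At each $v$ of depth $N$ we observe the spin only through an independent channel $M_t$ with
$t=\sqrt{s_v}$. For $|v|\le N$ let $\tilde\rho_v$ be the resulting signal about $\eta(v)$. At
depth $N$ we have $\a(\tilde\rho_v)=s_v$ and
\[
J(\tilde\rho_v)=\frac tq\log\frac{1+(q-1)t}{1-t}\le\frac{t^2}{1-t}\le2s_v .
\]
By Lemma \ref{edge} and Proposition \ref{sub}, $F\le2s_v$ holds for every $\tilde\rho_v$. It
also holds for every partial product of its factors $M_\l\tilde\rho_w$.

Let $D_v=\l^2\sum_{w:v\to w}\a(\tilde\rho_w)-\a(\tilde\rho_v)$ be the loss at $v$. Let
$0=v_0,\dots,v_N$ be the random path with transition probabilities $\theta(w)/\theta(v)$, and
write $\mathbf E$ for its expectation. Telescoping gives
\begin{equation}\label{tele}
\a(\tilde\rho_0)=\theta(0)-\sum_{|v|<N}\l^{2|v|}D_v
=\theta(0)\Bigl(1-\mathbf E\sum_{n<N}\frac{D_{v_n}}{s_{v_n}}\Bigr).
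\end{equation}
To bound $D_v$ we multiply the factors at $v$ one at a time and apply Lemma \ref{low}. For
$q=3$ this gives $D_v\le Cs_v^2$, so the expectation in \eqref{tele} is at most $C\e$.

For $q=4$ put $b_v=1$ at depth $N$, and recursively
\[
b_v=Cs_v+\l\sum_{w:v\to w}\frac{\theta(w)}{\theta(v)}\,b_w .
\]
Note that $\l^3s_w=\l s_v\theta(w)/\theta(v)$. By induction and the first part of Lemma
\ref{low}, all partial products at $v$ have $|\tau|\le s_vb_v$. The second part of the lemma
then gives $D_v\le20s_v^2b_v$. The expectation in \eqref{tele} is thus at most
\[
C\,\mathbf E\Bigl[\sum_{n\le l<N}\l^{l-n}s_{v_n}s_{v_l}+\sum_{n<N}\l^{N-n}s_{v_n}\Bigr]
\le C\,\frac{\e^2+\e}{1-\l},
\]
where we applied the Cauchy--Schwarz inequality for each fixed $l-n$.

In both cases a small $\e$ gives $\a(\tilde\rho_0)\ge\theta(0)/2$ for all $N$. By Jensen's
inequality, $\a$ is at least as large when generation $N$ is observed without noise. So the
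conditional law of $\eta(0)$ does not converge to the uniform law, and $\P$ is not
extremal.\Cox

\subsection{Comments on five or more states}

For $q\ge5$ we have not determined the threshold. It is not the Kesten--Stigum bound
\cite{Sly}, so Proposition \ref{sub} cannot hold for $k\ge5$. The main explicit competitors of
Theorem \ref{thm1} are the criterion of \cite{FK} and that of Gu and Polyanskiy \cite{GP}. The
latter requires $d$ times the contraction coefficient of the relative entropy, with respect to
the uniform law, to be less than one.

Take $q=5$ and $d\to\infty$. Theorem \ref{thm1} allows $d\l^2$ up to $4/5$. Testing at
$p=(\frac45,\frac1{20},\frac1{20},\frac1{20},\frac1{20})$ shows that neither entropy criterion
reaches beyond $\frac8{15}\log4<0.74$ in this limit. For small $d$ the entropy criteria can be
better than ours, as Table \ref{tab} shows. They are also better for large $q$.

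\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$q=5$&Theorem \ref{thm1}&Bound of \cite{FK}&Simulation \cite{MM}\\
\hline
$d=2$&0.6844&0.6875&0.7065\\
$d=3$&0.5508&0.5526&0.5765\\
$d=4$&0.4729&0.4735&0.4990\\
$d=7$&0.3526&0.3510&0.3767\\
$d=15$&0.2377&0.2342&0.2556\\
\hline
\end{tabular}
\caption{Lower bounds for the critical $\l$, and its simulated value on the regular tree. Our
bound is $(1+\sqrt{1+80d})/(10d)$. The last two columns are taken from \cite{FK}.}
\label{tab}
\end{table}

On regular trees the critical value of $d\l^2$ has a limit as $d\to\infty$ \cite{Sly}. We leave
open whether, for $q\ge5$, every smaller value of $d\l^2$ implies extremality for all offspring
laws. For $q=3,4$ this is Theorem \ref{thm1}.

\begin{thebibliography}{99}

\bibitem{BRZ} P.~M. Bleher, J. Ruiz, V.~A. Zagrebnov, \emph{On the purity of the limiting Gibbs
state for the Ising model on the Bethe lattice}, J. Stat. Phys. \textbf{79}, 473--482 (1995).

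\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres, L.~J. Schulman, \emph{Broadcasting on trees and
the Ising model}, Ann. Appl. Probab. \textbf{10}, 410--433 (2000).

\bibitem{FK} M. Formentin, C. K\"ulske, \emph{On the purity of the free boundary condition
Potts measure on random trees}, arXiv:0810.0677 (2008).

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, de Gruyter, Berlin
(1988).

\bibitem{GP} Y. Gu, Y. Polyanskiy, \emph{Non-linear log-Sobolev inequalities for the Potts
semigroup and applications to reconstruction problems}, Comm. Math. Phys. (2023),
arXiv:2005.05444.

\bibitem{GP2} Y. Gu, Y. Polyanskiy, \emph{Uniqueness of BP fixed point for the Potts model and
applications to community detection}, COLT 2023, arXiv:2303.14688.

\bibitem{KS} H. Kesten, B.~P. Stigum, \emph{Additional limit theorems for indecomposable
multidimensional Galton--Watson processes}, Ann. Math. Statist. \textbf{37}, 1463--1481 (1966).

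\bibitem{Ly} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. \textbf{18},
931--958 (1990).

\bibitem{MM} M. M\'ezard, A. Montanari, \emph{Reconstruction on trees and spin glass
transition}, J. Stat. Phys. \textbf{124}, 1317--1350 (2006).

\bibitem{MP} E. Mossel, Y. Peres, \emph{Information flow on trees}, Ann. Appl. Probab.
\textbf{13}, 817--844 (2003).

\bibitem{MSS} E. Mossel, A. Sly, Y. Sohn, \emph{Exact phase transitions for stochastic block
models and reconstruction on trees}, Ann. Probab. \textbf{53}, 967--1018 (2025).

\bibitem{OA3} OpenAI, \emph{The exact reconstruction threshold for the three-state symmetric
channel}, preprint, github.com/openai/math (September 2026).

\bibitem{OA4} OpenAI, \emph{The reconstruction threshold for the ferromagnetic four-state Potts
model}, preprint, github.com/openai/math (October 2026).

\bibitem{OAc} OpenAI, \emph{A capacity criterion for four-state Potts reconstruction on trees},
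preprint, github.com/openai/math (October 2026).

\bibitem{PP} R. Pemantle, Y. Peres, \emph{The critical Ising model on trees, concave recursions
and nonlinear capacity}, Ann. Probab. \textbf{38}, 184--206 (2010).

\bibitem{Sly} A. Sly, \emph{Reconstruction for the Potts model}, Ann. Probab. \textbf{39},
1365--1406 (2011).

\end{thebibliography}
\end{document}
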